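\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tf}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Correlation Length of the Dilute A$_L$ Models and the Three Lightest
E$_8$ Masses without a String Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positivity argument is used to prove that every transfer matrix eigenvalue of
the dilute A$_L$ model in regimes 1 and 2 obeys the inversion relation, with an
error exponentially small in the lattice width. Nothing is assumed about Bethe
roots or analyticity. This determines the correlation length for all $L\ge3$
and every nome $0<|p|<1$, and proves the formulae conjectured in regime 2. For
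the lattice E$_8$ Ising model near criticality, the spectrum below the
two-particle threshold is shown to consist of exactly three branches. Their
masses tend to the ratios $1:2\cos\frac{\pi}{5}:2\cos\frac{\pi}{30}$, and
$f_s\,\xi^2\to0.061\,728\ldots$.
\end{abstract}

\vskip 1cm

Zamolodchikov's theory of the critical Ising model in a magnetic field contains
eight particles, three of which lie below the two-particle threshold \cite{Z}.
Its solvable lattice counterpart is the dilute A$_3$ model in regime 2
\cite{WNS,WPSN}. Batchelor and Seaton \cite{BS} obtained the correlation length
of this model, and of the dilute A$_L$ models with $L$ odd in regime 1, from
Bethe root patterns identified numerically. For odd $L\ge5$ in regime 2 they
gave a conjecture. All eight masses have been found from a string hypothesis
\cite{BNW,GN,MO,BS2}, and such calculations have been extended to even $L$
\cite{even}. The E$_8$ structure has also been recovered from conjectures on the
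zeros of fused transfer matrices \cite{Su} and from free fields \cite{HJKOS}.
The most general treatment is that of Korff and Seaton \cite{KS}, who proposed
the leading excitations for all $L$ in regime 2 under assumptions on the roots.
As far as we know, it has not been proved that these eigenvalues occur, or that
no others lie between them and the ground state. For the near-critical scaling
limit of the nearest-neighbour Ising model it is known that there is a mass gap
\cite{CJN} and that the masses below threshold are isolated \cite{JK}, but
those results give neither their number nor their ratios.

In this letter we remove the hypotheses. We prove the product formula
(\ref{prod}), which holds uniformly over the whole spectrum of a wide finite
strip. From it we deduce the correlation length (\ref{xi1}), (\ref{xi2}) for all
$L\ge3$, in both regimes and for both signs of the nome. For the E$_8$ model we
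obtain the complete spectrum below threshold, with masses (\ref{masses}). The
only facts about the model taken from the literature are exact algebraic
identities, which we now list.

Each site of the square lattice carries a height in $\{1,\ldots,L\}$, and
adjacent heights differ by at most one. Let $|p|=\e^{-\ep}$, and write
$[u]=\vartheta_1(u,p)$ and $\tf{u}=\vartheta_4(u,p)$. A face with heights
$a,b,c,d$, read anticlockwise from the lower left, has a weight $X_{db}(a,c)$
which is symmetric in $a,c$ and in $b,d$. With $a'=a\pm1$, $\sigma=\pm2a\la$ and
$S_a=|[4a\la]|/\tf{2a\la}$, the weights are \cite{WNS,WPSN}
\begin{align}
X_{aa}(a,a)&=\frac{[6\la-u][3\la+u]}{[6\la][3\la]}
 -\frac{[u][3\la-u]}{[6\la][3\la]}
 \sum_{a'}\frac{S_{a'}}{S_a}\frac{\tf{\sigma-5\la}}{\tf{\sigma+\la}},\nonumber\\
X_{a'a}(a,a)&=\frac{[3\la-u]\tf{\sigma+\la-u}}{[3\la]\tf{\sigma+\la}},\nonumber\\
X_{aa}(a,a')&=\Bigl(\frac{S_{a'}}{S_a}\Bigr)^{1/2}
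 \frac{[u]\tf{\sigma-2\la+u}}{[3\la]\tf{\sigma+\la}},\nonumber\\
X_{aa'}(a,a')&=\frac{(\tf{\sigma+3\la}\tf{\sigma-\la})^{1/2}}{\tf{\sigma+\la}}\,
 \frac{[u][3\la-u]}{[2\la][3\la]},\label{W}\\
X_{a+1,a-1}(a,a)&=\rho(u):=\frac{[2\la-u][3\la-u]}{[2\la][3\la]},\nonumber\\
X_{aa}(a+1,a-1)&=-\frac{(S_{a+1}S_{a-1})^{1/2}}{S_a}\,
 \frac{[u][\la-u]}{[2\la][3\la]},\nonumber\\
X_{aa}(a',a')&=\frac{[3\la-u][2\sigma+2\la+u]}{[3\la][2\sigma+2\la]}
 +\frac{S_{a'}}{S_a}\frac{[u][2\sigma-\la+u]}{[3\la][2\sigma+2\la]}.\nonumber
\end{align}
When $[2\sigma+2\la]=0$ the last weight takes its alternative form
\begin{equation}
\frac{[6\la-u][3\la+u]}{[6\la][3\la]}+\frac{[u][3\la-u]}{[6\la][3\la]}
\left(\frac{S_{2a-a'}[4\la]}{S_a[2\la]}
-\frac{\tf{\sigma-5\la}}{\tf{\sigma+\la}}\right).\label{W2}
\end{equation}
Here $\la=\frac{\pi L}{4(L+1)}$ in regime 1 and
$\la=\frac{\pi(L+2)}{4(L+1)}$ in regime 2. We put
\begin{equation}
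\eta=\min\{\la,\tfrac12(\pi-3\la)\}.
\end{equation}
In regime 2 we have $\pi=3\la+2\eta$ and $\eta<\la/2$. The E$_8$ model has
$\la=10\eta$ and $\pi=32\eta$.

The face operator $X_j(u)$ acts on the $j$th height of a path, the neighbouring
heights serving as $d$ and $b$. It is real symmetric for real $u$, and
\cite{WPSN,ZPG}
\begin{gather}
X_j(0)=1,\qquad X_j(u)X_j(-u)=\rho(u)\rho(-u),\label{loc}\\
X_j(u)X_{j+1}(u+v)X_j(v)=X_{j+1}(v)X_j(u+v)X_{j+1}(u).\label{ybe}
\end{gather}
The row transfer matrix $T(u)$ acts on closed paths of length $N$, with entries
$\prod_jX_{b_ja_{j+1}}(a_j,b_{j+1})$. These matrices commute, $T(0)$ is the
shift, and crossing symmetry gives $T(3\la-u)=T(u)^{\mathsf T}$. They therefore
have a common orthonormal eigenbasis. Under $u\to u+\pi$ a weight is multiplied
by $(-1)^{a+b+c+d}$, so $T$ has period $\pi$.

Two rows can be built face by face on paths $(c_1,b_1,a_1,\ldots,a_{N+1})$, whose
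positions we number from zero. This gives
\begin{equation}
T(v)T(u)=\sum_eK_e^\dagger RJ_e,\qquad R=Y_N\cdots Y_1,\qquad
Y_j=X_j(v)X_{j+1}(u).\label{two}
\end{equation}
The sum is over the two-step paths $e$, of which there are at most $9L$. The
partial isometries $J_e$ and $K_e$ attach $e$ to the beginning and to the end of
a closed path. The sum is a trace, and is unchanged if $R$ is conjugated by an
operator on two-step paths that preserves their endpoints.

Set $s(u)=[2\la+u][3\la-u]/[2\la][3\la]$, $F_j=s(u+j\la)^N$ and
$T_j=T(u+j\la)$. The fusion hierarchy of Zhou, Pearce and Grimm
\cite[eqs.~(1.21)--(1.24), (1.31)]{ZPG} states that the symmetrically fused
transfer matrices $A_m(u)$ satisfy
\begin{equation}
A_{m+1}=A_mT_{2m}-A_{m-1}F_{2m-2}T_{2m-1}+A_{m-2}F_{2m-4}F_{2m-3}F_{2m-2}
\label{fus}
\end{equation}
with $A_0=1$ and $A_{-1}=A_{-2}=0$. In particular $A_2=T_0T_2-F_0T_1$ is the
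trace (\ref{two}) with $v=u+2\la$, restricted to the range of $X(-2\la)$. Each
$Y_j$ maps this range at position $j$ into the range at position $j+1$, and by
(\ref{loc}) annihilates it when $u=0$. Hence $A_2(u)=O(u^N)$. For the E$_8$
model the hierarchy closes \cite[eq.~(1.32)]{ZPG}, with
\begin{equation}
A_6=A_7=0.\label{clos}
\end{equation}
We need (\ref{clos}) only for the masses above the lightest.

Our approach combines Baxter's use of the ordered limit \cite{Bax} with the
method of functional relations \cite{KZ,KS}. The analytic properties usually
assumed in that method will come from a positivity argument, modelled on the
construction of complementary series in representation theory. Asymptotic
inversion identities and approximate unitarity have been studied for Heisenberg
chains in \cite{IMP,XXZ}. What we require is a bound on each eigenvalue, in a
strip of the right width and uniformly up to the ordered limit.

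With $\tau_k=\pi k/\ep$, define
\begin{equation}
\log\kappa(u)=\frac{2u(3\la-u)}{\ep}+4\sum_{k\ge1}
\frac{\cosh(5\la-\pi)\tau_k\,\cosh\la\tau_k\,\sinh u\tau_k\,\sinh(3\la-u)\tau_k}
{k\,\sinh\pi\tau_k\,\cosh3\la\tau_k}.\label{kap}
\end{equation}
This is the inversion relation solution of \cite{WPSN}, used here simply as a
normalisation. The series converges for $-2\eta<\re u<3\la+2\eta$, and
$\kappa(u)=\kappa(3\la-u)$, $\kappa(u)\kappa(-u)=\rho(u)\rho(-u)$.

By an \emph{eigenvalue} we mean $t(u)=\Lambda(u)/\kappa(u)^N$, where $\Lambda$ is
an eigenvalue of $T$. Under $u\to u+\ii\ep$ each weight acquires the same factor
as $\kappa$, times $g_ag_c/g_bg_d$ with
$g_a=(\operatorname{sgn}p)^a\e^{-2\ii\la a^2}$. The latter factors cancel along a
row. Thus
\begin{equation}
t(u+\ii\ep)=t(u),\qquad t(3\la-\bar u)=\overline{t(u)},\qquad t(0)=\e^{\ii k},
\label{sym}
\end{equation}
where $k$ is the momentum.

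Fix any $\ep_0>0$ and any $0<\eta'<\eta$. We call a quantity \emph{moderate} if it
is $O(\e^{C/\ep})$ and \emph{negligible} if it is $O(\e^{-cN/\ep})$, and we write
$\simeq$ for equality up to a negligible term. All bounds are uniform in the
eigenvalue, in $0<\ep\le\ep_0$ and in $N\ge N_0$. The positive constants and $N_0$
may depend on $L$, $\ep_0$ and $\eta'$. Since $\eta'$ is arbitrary, an estimate
may always be used on a slightly wider strip than the one stated.

\emph{If a moderate analytic function on a fixed vertical strip has period
$\ii\ep$, and has a zero of order $N$ at a fixed interior point $u_0$, then it is
negligible on every smaller closed strip.} To see this, let $h$ map the strip
conformally onto the unit disc with $h(u_0)=0$. By the Schwarz lemma the function
is bounded by a moderate multiple of $\prod_{m\in\mathbb Z}|h(u-\ii m\ep)|^N$. At
least $\ep_0/\ep$ values of $m$ have $|\im(u-u_0)-m\ep|\le\ep_0$, and for these
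$|h|$ is below a constant less than one. We refer to this as the Schwarz estimate.

We apply it first to $t(u)t(u+3\la)-1$. Give each column its own parameter $u_j$
and consider $T(u)T(-u)^{\mathsf T}$. If some $u_j$ vanishes, the two outer rows
have the same height at that column. The inversion relation (\ref{loc}) then
removes the other columns one at a time, leaving $\prod_j\rho(u_j)\rho(-u_j)$
times the identity (compare \cite{ODBA}). The difference of the two expressions
is therefore divisible by $u_1\cdots u_N$, so that
\begin{equation}
t(u)t(u+3\la)=1+O(u^N).\label{jet}
\end{equation}

To bound this function, take $|\re u|<\eta$ and $v=-\bar u$ in (\ref{two}), and put
$P_j=X_j(u-v)=X_j(2\re u)$. By (\ref{loc}) the real symmetric matrix $X_j$ is
invertible on the interval $(-2\eta,2\eta)$ and equals 1 at the origin. Hence
\emph{$P_j$ is positive definite}. Now (\ref{ybe}) gives
$Y_jP_j=P_{j+1}X_j(u)X_{j+1}(v)$, while $Y_j^\dagger=X_{j+1}(-v)X_j(-u)$. Therefore
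\begin{equation}
Y_jP_jY_j^\dagger=|\rho(u)\rho(-u)|^2P_{j+1}=|\kappa(u)\kappa(v)|^2P_{j+1}.
\label{unit}
\end{equation}
It follows that $P_{N+1}^{-1/2}RP_1^{1/2}/|\kappa(u)\kappa(v)|^N$ is unitary.
Inserting it in (\ref{two}) yields $|t(u)t(-\bar u)|\le9L$, which by (\ref{sym}) is
the same as $|t(u)t(u+3\la)|\le9L$. The Schwarz estimate now shows that
\emph{every} eigenvalue obeys
\begin{equation}
t(u)t(u+3\la)\simeq1\qquad\text{for }|\re u|\le\eta'.\label{inv}
\end{equation}

To solve (\ref{inv}) we introduce the nome $q=|p|^{\pi/6\la}$ and the odd function
\begin{equation}
\psi(u)=\frac{\vartheta_1(\pi u/6\la,q)}{\vartheta_2(\pi u/6\la,q)},\qquad
|\psi(u)|=\prod_{m\in\mathbb Z}\Bigl|\tan\frac{\pi(u+\ii m\ep)}{6\la}\Bigr|.
\label{psi}
\end{equation}
It satisfies $\psi(u+\ii\ep)=-\psi(u)$ and $\psi(u)\psi(u+3\la)=-1$. On closed
substrips of $|\re u|<3\la$, both $\psi(u)$ and
$\operatorname{dist}(u,\ii\ep\mathbb Z)/\psi(u)$ are moderate.

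By (\ref{inv}), $t$ has no zeros within $\eta'$ of the lines $\re u=0$ and
$\re u=3\la$. By (\ref{sym}) its winding numbers along these lines are opposite.
It thus has an even number of zeros $u_1,\ldots,u_{2n}$ per period between the
lines, placed symmetrically under $u\to3\la-\bar u$. We call $n$ the \emph{band}
of $t$.

Let $B(u)=\prod_j\psi(u-u_j)$. The harmonic function $\log|t/B|$ is even under
$u\to3\la-\bar u$, and by (\ref{inv}) it is odd under $u\to-\bar u$ up to a
negligible term. It is therefore negligible on the two lines, then between them
by the maximum principle, and then just outside them by reflection. Its gradient
is negligible as well. So $t/B$ is constant up to a negligible term, and
(\ref{inv}) fixes the square of the constant. We conclude that
\begin{equation}
t(u)=\pm\bigl(1+O(\e^{-cN/\ep})\bigr)\prod_{j=1}^{2n}\psi(u-u_j),\qquad
\eta'<\re u_j<3\la-\eta',\label{prod}
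\end{equation}
for $-\eta'\le\re u\le3\la+\eta'$, with constants independent of $n$.

We next count the states in each band. For fixed $N\ge N_0$ the eigenvalues, as a
multiset of analytic functions, depend continuously on $\ep$, because a limit of
orthonormal eigenbases is an eigenbasis. No zero approaches the edges of the
strip. Hence the number of eigenvalues with given $n$ and $k$ is the same for all
$\ep\le\ep_0$, and it can be found in the ordered limit $\ep\to0$. For this we use
the Hamiltonian
\begin{equation}
H=-\frac{\ep}{2\pi}\sum_{j=1}^N\frac{d}{du}\frac{X_j(u)}{\kappa(u)}\Big|_{u=0},
\end{equation}
whose eigenvalues are $E=-\frac{\ep}{2\pi}t'(0)/t(0)$. For $0<\re u<3\la$ we have
the Fourier series
\begin{equation}
\frac{\ep}{2\pi}\frac{\psi'(u)}{\psi(u)}=\frac12+\sum_{m\ge1}
\frac{\e^{-2\pi mu/\ep}+\e^{-2\pi m(3\la-u)/\ep}}{1+\e^{-6\pi m\la/\ep}}.
\label{four}
\end{equation}
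With $\ell=\min_j\re u_j$, formula (\ref{prod}) therefore gives
\begin{equation}
E\simeq n+2\re\sum_j\e^{-2\pi u_j/\ep}+O(n\,\e^{-4\pi\ell/\ep}).\label{E}
\end{equation}
So the bands are the eigenvalues of $H_0=\lim_{\ep\to0}H$.

The ordered limit was found for $L$ odd in \cite{WPSN}. We need it for all $L$,
and until (\ref{G}) we measure angles in units of $\pi$. For $p<0$ we replace $p$ by
$|p|$ and add $\frac12$ to $2a\la$ and to $\sigma$. Let $y=y_a$ be the distance from
$\sigma$ to the integers. Then $2(L+1)y_a$ runs over $1,\ldots,L$ when $L$ is odd.
When $L$ is even it runs twice over the even values if $p>0$, and twice over the
odd values if $p<0$.

Call the edge $aa'$ of type A if $\sigma\equiv-y$, so that $y_{a'}=2\la-y$. Call it
of type B if $\sigma\equiv y$, so that $y_{a'}=1-2\la-y$. The two types alternate
along the Dynkin diagram. Call a height \emph{low} if $y<\la$ and \emph{high} if
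$y>\la$.

For non-integer $c$ with fractional part $\{c\}$, the conjugate modulus
transformation shows that $|[c]|$ and $\tf c$ are asymptotic to
$(\pi/\ep)^{1/2}\exp(-\pi^2(\{c\}-\frac12)^2/\ep)$. Their logarithmic derivatives,
multiplied by $-\ep/2\pi$, tend to $\{c\}-\frac12$. At $c=0$ the same asymptotic
expression holds for $\frac{\ep}{2\pi}[0]'$ and for $\frac12\tf0$. A term of
(\ref{W}) containing the factor $[u]$ thus contributes to $H$ an amount of size
$\e^{-\pi^2o/\ep}$, with the following orders $o$:
\[
\begin{array}{l|l|l}
 & \text{type A} & \text{type B}\\ \hline
X_{aa}(a,a) & 2\min\{(\la-y)_+,\,6\la-1\} & 2\min\{2\la-y,\,1-3\la\}\\
X_{aa}(a',a') & 2\min\{|y-\la|,\,1-2\la-y\} & 2\min\{(1-2\la-2y)_+,\,1-3\la\}\\
X_{aa}(a,a') & |y-\la| & 1-3\la\\
X_{aa'}(a,a') & |y-\la| & \min\{y+\la,\,2\la,\,1-2\la,\,1-\la-y\}
\end{array}
\]
The order of $X_{aa}(a+1,a-1)$ is $1-2\la-y$, which is positive whenever this weight
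occurs. The form (\ref{W2}) applies when $y_{a'}=y$. The two terms in its bracket
then have orders $\min\{2\la,2-6\la\}$ and $0$ for type A, and orders
$\min\{1-2\la,6\la-1\}$ and $\min\{6\la-1,2-6\la\}$ for type B.

Suppose first that no height has $y=\la$. Then all off-diagonal entries vanish in
the limit. A term of order zero contributes $-1$ in the first row of the table and
$+1$ in the second, and $\kappa$ contributes $3\la$. The limiting energies of three
consecutive heights are
\[
\begin{array}{l|l|l}
 & \text{type A} & \text{type B}\\ \hline
(a',a,a) & y-\la+\mathbf 1_{y<\la} & 1-\la-y\\
(a,a',a) & 2\la-2y+\mathbf 1_{y>\la}+\mathbf 1_{y=1-2\la} & 2\la+2y
\end{array}
\]
together with $\mathbf 1_{y<\la}$ for $(a,a,a)$ and $1-2\la$ for $(a+1,a,a-1)$. At a
site of height $a$, subtract $y_a-\la$ for each adjoining A step and
$\frac12-\la-y_a$ for each adjoining B step. These terms cancel between the two
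ends of a step. What remains is
\begin{align}
H_0={}&\#\{\text{B steps}\}+\#\{\text{low sites adjoining no B step}\}\nonumber\\
&+\#\{\text{type A triples }(a,a',a)\text{ with }y_a=1-2\la\}.\label{H0}
\end{align}

If $y=\la$ does occur, it occurs at both ends $a,a'$ of the central edge, which is
then of type A. The indicators of $y<\la$ and $y>\la$ become $\frac12$, and the two
off-diagonal entries of order $|y-\la|$ tend to $-\frac12$. At a site of height $a$
or $a'$ adjoining no B step, the local energy is thus the projection onto the
antisymmetric combination of $a$ and $a'$. These projections commute with each
other and with all other terms. So (\ref{H0}) still holds if the antisymmetric
combination is called low and the symmetric one high.

A closed path has an even number of B steps, so it has none if $n\le1$. A state in
band 0 is therefore high and constant. The number of such states is
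\begin{equation}
G=\tfrac12(L\pm1)\quad(L\text{ odd}),\qquad
G=\tfrac12(L\pm1+\operatorname{sgn}p)\quad(L\text{ even}),\label{G}
\end{equation}
with the upper sign in regime 1. A state in band 1 has a single low site in a high
background, on an A edge to which the last term of (\ref{H0}) does not apply.
That term applies precisely to the A edges at the ends of the diagram in regime 2.
Hence band 1 contains states of every momentum, except in two cases in which it is
empty. These \emph{exceptional cases} are $L=3$, and $L=4$ with $p>0$, both in
regime 2.

We turn to the form of the low-lying eigenvalues. From now on we take $n\le n_0$ and
allow the constants to depend on $n_0$, so that $t$ is moderate on the strip in
(\ref{prod}).

We shall twice use the following pairing argument. Let $\tau$ be $\la$ or $3\la/5$.
Let $\Pi_0$ and $\Pi_1$ be the products of $t(u+j\tau)$ over the even and over the
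odd $j$ with $0\le j\tau<3\la$. \emph{If $\Pi_0\simeq\zeta\Pi_1$ for
$-\eta'\le\re u\le\tau$, where $|\zeta|=1$, then the zeros of $t$ fall into pairs
whose members differ by an odd multiple of $\tau$, up to periods and negligible
errors.}

To prove this, choose $\delta\in(0,\eta')$ so that the lines $\re u=j\tau-\delta$ stay a
fixed distance from all zeros. The translates of the strip
$-\delta<\re u<\tau-\delta$ then contain each zero once. Let $\varsigma=C\e^{-cN/\ep}$
bound $|\Pi_0-\zeta\Pi_1|$. Outside the discs of radius $\varsigma^{1/4n_0}$ about its
zeros, $|\Pi_0|$ is at least $\varsigma^{1/2}$ divided by a moderate quantity, and so
exceeds $\varsigma$. Each cluster of overlapping discs has negligible diameter, and by
Rouch\'e's theorem it contains equally many zeros of $\Pi_0$ and of $\Pi_1$. This
gives the pairing.

The function $g(u)=s(u)\kappa(u+\la)/\kappa(u)\kappa(u+2\la)$ is analytic and nonzero
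near $0\le\re u\le\la$. It has period $\ii\ep$ and satisfies $g(u)g(u+\la)=1$. It
therefore extends to an entire elliptic function, and equals $g(0)=1$. So
$A_2=O(u^N)$ and the Schwarz estimate give $t(u)t(u+2\la)\simeq t(u+\la)$. This is the
bootstrap relation obtained in \cite{KS} under assumptions on the Bethe roots. It is
solved exactly by
\begin{equation}
\varphi(u)=\psi(u-\la)\,\psi(2\la-u),
\end{equation}
for which $\varphi(u)\varphi(-u)=1$, $\varphi(0)=-1$ and $\varphi(\ii\ep/2)=1$. The pairing
argument with $\tau=\la$ turns (\ref{prod}) into
\begin{equation}
t(u)\simeq\prod_{j=1}^n\varphi(u-z_j),\qquad|\re z_j|\le\la-\eta',\label{kinks}
\end{equation}
the minus sign being excluded by the bootstrap relation. In particular $t\simeq1$ in
band 0.

The symmetry of the zeros gives $\sum_j\re z_j\simeq0$. It also maps a leftmost zero
$z_i+\la$ to a rightmost zero $z_j+2\la$, so that $z_j\simeq-\bar z_i$. Write
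$\varphi_\alpha(u)=\varphi(u-\alpha)\varphi(u+\alpha)$ for $0\le\alpha<\la$. Then, for some real
$\beta$,
\begin{equation}
t(u)\simeq
\begin{cases}
\varphi(u-\ii\beta), & n=1,\\
\varphi_\alpha(u-\ii\beta), & n=2,\\
\varphi_\alpha(u-\ii\beta)\,\varphi(u-\ii\beta'),\quad\beta'\text{ real}, & n=3,
\end{cases}\label{low}
\end{equation}
unless $n$ is 2 or 3 and all the $\re z_j$ are negligible.

The parameter $\beta$ is fixed by the momentum. Let $r$ be $\varphi$, $\varphi_\alpha$ or
$\varphi\varphi_\alpha$, with $\alpha$ fixed. Then $r(-\ii\beta)$ has modulus one. The derivative
of its phase is a sum of $2n$ terms $\re(\psi'/\psi)$, each positive by (\ref{psi}) and
asymptotic to $\pi/\ep$ as $\ep\to0$ by (\ref{four}). Hence the equation
\begin{equation}
r(-\ii\beta)=\e^{\ii k}\label{quant}
\end{equation}
has $n$ roots modulo $\ep$, continuous in $\ep$ and separated by a fixed fraction of
$\ep$. If $t(u)\simeq r(u-\ii\beta)$, then $\beta$ is negligibly close to one of these roots.
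In particular, \emph{outside the exceptional cases there is an eigenvalue
$t(u)\simeq\varphi(u-\ii\ep/2)$}, namely any band 1 eigenvalue with $k=0$.

The exceptional cases require band 2, and a second positivity argument. We work in
regime 2 and put $\omega=\pi-2\la=\la+2\eta$. We claim that \emph{$X(\omega)$ is positive
semidefinite}.

Since $\rho(u)\rho(-u)$ has a simple zero at $2\la$, equation (\ref{loc}) and its
derivative show that the kernel of $X(-2\la)$ is the range of $X(2\la)$. The two ranks
are lower semicontinuous and have constant sum, so they are constant for $-1<p<1$.
The matrix $X(\omega)$ differs from $X(-2\la)$ only by signs of rows and columns. Its
signature is therefore constant too, and we may take $p=0$.

There the critical weights \cite[eqs.~(1.9), (1.10)]{ZPG} split $X(\omega)$ into
one-dimensional blocks with the values
\[
\rho(\omega)>0,\qquad
\frac{\sin(3\la-\omega)}{\sin3\la}\Bigl(1\pm\frac{\sin\omega}{\sin2\la}\Bigr)\ge0,
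\]
and two-dimensional blocks spanned by $(a,a,a)$ and $\sum_{a'}S_{a'}^{1/2}(a,a',a)$. Each
of the latter is singular, because $X_{aa}$ does not vanish at $u=2\la$. Each has the
positive diagonal entry $1+\sin(3\la-\omega)/\sin3\la$. This proves the claim.

Continue $\kappa$ to $-\omega/2\le\re u\le3\la+\omega/2$ by its functional relations. Its only
zeros there are simple ones at $-2\eta$ and $\pi$, modulo $\ii\ep$. Writing $A_m$ also
for eigenvalues, define
\begin{equation}
d(u)=\frac{A_2(u)}{\kappa(u)^N\kappa(u-\omega)^N},\qquad
\frac\omega2\le\re u\le3\la+\frac\omega2.
\end{equation}
Crossing gives $A_2(\la-\bar u)=\overline{A_2(u)}$, so $A_2$ vanishes to order $N$ at $\la$
as well as at $\pi$. Thus $d$ is analytic, and it has period $\ii\ep$.

On the left edge $u-\omega=-\bar u$, and $A_2$ is the trace (\ref{two}) with $v=-\bar u$,
restricted to the range of $P=X(\omega)$. The argument following (\ref{unit}) applies with
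$P^{-1/2}$ taken on this range, and gives $|d|\le9L$. The same bound holds on the right
edge by crossing, and hence throughout the strip. Since $s(\omega)=0$, we have
$d(u)=t(u)t(u-\omega)+O((u-\omega)^N)$. The Schwarz estimate, with (\ref{jet}) for the second
line, now gives
\begin{align}
d(u)&\simeq t(u)\,t(u-\omega), & \omega-\eta'&\le\re u\le3\la+\eta',\label{d1}\\
d(u)\,t(u-\omega+3\la)&\simeq t(u), & \omega-\la/2&\le\re u\le\omega.\label{d2}
\end{align}

Consider a band 2 eigenvalue whose leftmost zero $\ell+\ii\beta$ has $\ell\le\la/2$. By
(\ref{low}) its zeros lie, up to negligible errors, at $\ii\beta$ plus $\ell$, $\ell+\la$,
$2\la-\ell$ and $3\la-\ell$. Putting $u=\omega-\ell+\ii\beta$ in (\ref{d2}) shows that $t(u)$ is
negligible, so this point is negligibly close to one of the four. Since
$2\ell\le\la<\omega<2\la$, the only possibility is $\omega-\ell\simeq\ell+\la$. Therefore
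\begin{equation}
\ell\le\la/2\quad\Longrightarrow\quad\ell\simeq\eta,\qquad
t(u)\simeq r_1(u-\ii\beta),\qquad r_1:=\varphi_{\la-\eta}.\label{rigid}
\end{equation}
As $\ep$ varies, an eigenvalue can neither enter nor leave this class, and it cannot pass
from one root of (\ref{quant}) to another. It is enough to find such eigenvalues for
small $\ep$ at fixed $N$.

In the exceptional cases, number the heights so that 1 is high, and put
$x=\e^{-2\pi\eta/\ep}$. All theta function arguments in $H$ are multiples of $2\eta$. Each term
of $H$ is thus an integer power of $x$, read off from the table of orders, times a
convergent series in $x^2$. The diagonal entries are even in $x$. So
$H=H_0+xV+O(x^2)$, where $V$ changes a single height and its nonzero entries equal $-1$.

Write a path by giving its excursion from a background of 1's. By (\ref{H0}) the paths
121 and 1221 lie in band 2. They are joined by $V$ in two ways, through the move
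$112\leftrightarrow122$ and its mirror image, and $V$ joins them to no other path of band 2.
At momentum $k$ there are therefore two energies
\begin{equation}
E=2\pm2x\cos(k/2)+O(x^2).\label{first}
\end{equation}
Take $k=0$ and the lower sign. Since $\eta<\la/2$, formula (\ref{E}) forces $\ell\le\la/2$ for
small $\ep$. It then gives $\cos(2\pi\beta/\ep)\to-1$, and the roots of (\ref{quant}) are $0$ and
$\ep/2$. Thus \emph{in the exceptional cases there is an eigenvalue
$t(u)\simeq r_1(u-\ii\ep/2)$} for every $\ep\le\ep_0$.

For the E$_8$ model the closure (\ref{clos}) lets us go further. The sequences $A_m(u)$,
$A_{m-1}(u+2\la)$ and $A_{m-2}(u+4\la)$ all solve (\ref{fus}) for $m\ge2$. Comparing their
Casoratians at $m=0,1,2$ and at $m=5,6,7$ shows that $A_5(u)A_5(u+2\la)A_5(u+4\la)$ is a
product of $F_j$'s. Let $\zeta(u)$ be the ratio of $A_5$ to its value in the ground state.
Then $\zeta(u)\zeta(u+2\la)\zeta(u+4\la)=1$, so $\zeta$ has period $6\la$. It also has period
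$5\pi=16\la$, hence period $2\la$, and is a constant cube root of unity.

Equation (\ref{fus}) with $m=5,6$ and with $m=2$ gives
\begin{equation}
A_3F_6F_7F_8F_9=A_5\,A_2(u+9\la),\qquad A_3=A_2T_4-F_2(T_0T_3-F_0F_1).
\end{equation}
The first relation is one of the dualities noted in \cite{Su}. Modulo $\pi$ we have
$9\la\equiv-6\eta$ and $4\la\equiv-24\eta$, and $F_2$ vanishes to order $N$ at $u=24\eta$. Let
$t_0\simeq1$ and $d_0\simeq1$ belong to the ground state. Dividing by the same relations for
that state, we find
\[
\frac{d}{d_0}(u)\,\frac{t}{t_0}(u-24\eta)-\zeta\,\frac{d}{d_0}(u-6\eta)=O\bigl((u-24\eta)^N\bigr).
\]
The Schwarz estimate and (\ref{d1}) convert this into
\begin{equation}
t(u)\,t(u+12\eta)\,t(u+24\eta)\simeq\zeta\,t(u+6\eta)\,t(u+18\eta),\qquad
-\eta'\le\re u\le6\eta.
\end{equation}

By the pairing argument with $\tau=6\eta$, the sum of
$\exp(\ii\pi\re u/6\eta+2\pi\ii m\im u/\ep)$ over the zeros is negligible for $m=0,1$. The
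zeros are $z_j+10\eta$ and $z_j+20\eta$, and $\e^{5\pi\ii/3}+\e^{10\pi\ii/3}\ne0$. So the same sum
over the $z_j$ is negligible. With $m=0$ this rules out the alternative stated after
(\ref{low}), and gives $2\cos(\pi\alpha/6\eta)\simeq0$ for $n=2$ and
$2\cos(\pi\alpha/6\eta)\simeq-1$ for $n=3$. With $m=1$ it gives $\beta'\simeq\beta$ modulo $\ep$.
Hence \emph{every eigenvalue in bands 2 and 3 is $\simeq r_j(u-\ii\beta)$, where}
\begin{equation}
r_1=\varphi_{9\eta},\qquad r_2=\varphi_{3\eta},\qquad
r_3=\varphi\,\varphi_{8\eta},\qquad r_4=\varphi\,\varphi_{4\eta}.\label{rj}
\end{equation}

We now show the converse for $j=1,2,3$: \emph{for every momentum
$k\notin\frac\pi2\mathbb Z$, each root of (\ref{quant}) with $r=r_j$ occurs}. As before, the
type $j$ and the root cannot change with $\ep$, so we may take $x$ small. With
$\theta=2\pi\beta/\ep$, formula (\ref{E}) gives for the four types
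\begin{equation}
\begin{aligned}
E_1&=2+2x\cos\theta+O(x^2), & E_2&=2+2x^7\cos\theta+O(x^8),\\
E_3&=3+2x^2\cos\theta+O(x^4), & E_4&=3+O(x^6).
\end{aligned}\label{Ej}
\end{equation}
As $x\to0$ the roots tend to $\theta=k/2$ modulo $\pi$ for $j=1,2$, and to $\theta=\pi+k/3$
modulo $2\pi/3$ for $j=3$.

By (\ref{H0}), band 2 of $H_0$ consists of the translates of 121, 1221, 12321 and 123321.
This accounts for the $4N$ states observed numerically in \cite{BS}. The moves of order $x$
are the changes $1\leftrightarrow2$ with both neighbours in $\{1,2\}$, together with
$222\leftrightarrow232$ and $333\leftrightarrow323$. The other moves, $212\leftrightarrow232$ and
$223\leftrightarrow233$ with its mirror image, have orders $x^2$ and $x^6$.

The energies (\ref{first}) supply both roots of type 1. The other two energies are
$2+O(x^2)$, and so are of type 2. They are analytic in $x$ by Rellich's theorem
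\cite{Kato}. Conjugating $H$ by $-1$ to the power
$\#\{\text{1's}\}+\frac12\#\{\text{B steps}\}$ replaces $x$ by $-x$. The coefficients of $x^7$
in these two energies therefore have opposite signs, and both roots of type 2 occur.

Band 3 consists of the translates of 12221, 123221, 122321 and of three paths containing 33,
namely 1233321, 1233221 and 1223321. No two of these are joined by $V$, or by the move of
order $x^2$. Two moves of order $x$ cannot create 33 from the first three paths, so these form
a block in second-order perturbation theory. An intermediate path in band 2 contributes
$x^2$, and one in band 4 contributes $-x^2$. Where two different sites can be changed in either
order, the intermediate paths lie in bands 2 and 4 and the contributions cancel. The remaining
transitions pass through 122221 alone, and are
\[
112221\leftrightarrow123221\leftrightarrow122321\leftrightarrow122211 .
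\]
After division by $x^2$, the block is thus a ring of $3N$ states with hopping amplitude $-1$ and
three diagonal entries $\delta_1,\delta_2,\delta_3$.

At $k=0$ its eigenvalues $\gamma_i$ satisfy
$\sum(\gamma_i-\bar\gamma)^2=6+\sum(\delta_i-\bar\delta)^2$, where bars denote means. By (\ref{Ej})
the $\gamma_i$ lie in $\{-2,0,1\}$, so the left side is at most 6. Hence the $\delta_i$ are equal, the
$\gamma_i$ are $\bar\delta-2$, $\bar\delta+1$, $\bar\delta+1$, and $\bar\delta=0$. At momentum $k$ the
eigenvalues are then $-2\cos\frac13(k+2\pi m)$ with $m=0,1,2$. These are distinct and nonzero
for $k\notin\frac\pi2\mathbb Z$, so by (\ref{Ej}) all three roots of type 3 occur.

It remains to compare the sizes of the eigenvalues. We fix $p$, let $N\to\infty$, and call
$\Delta=-\log|t(3\la/2)|$ the gap of $t$ at the isotropic point. Define
\begin{equation}
\mu(y)=\log\frac{\vartheta_3(\pi y/6\la,q)}{\vartheta_4(\pi y/6\la,q)},\qquad
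M(\alpha)=\mu(\tfrac\la2-\alpha)+\mu(\tfrac\la2+\alpha).
\end{equation}
Then $|\psi(y+\ii v)|\le\e^{-\mu(y)}$ for $|y|\le3\la/2$, with equality at $v=\ep/2$. Indeed,
$\partial_v\log|\psi|$ is harmonic in the rectangle $|y|<3\la/2$, $0<v<\ep/2$. It vanishes on the
boundary except at the origin, where it behaves like $v/(y^2+v^2)$, and so it is nonnegative.

The function $\mu$ is even, is positive for $|y|<3\la/2$ and vanishes at the endpoints. It is
concave there, because $\e^\mu=\operatorname{dn}/\sqrt{k'}$ in Jacobi's notation and
$(\log\operatorname{dn})''=k'^2\operatorname{dn}^{-2}-\operatorname{dn}^2$. So $M$ is even, decreases on
$[0,\la]$, and has $2M(\la)=M(0)$.

By (\ref{prod}) every eigenvalue has $\Delta\ge2n\,\mu(3\la/2-\eta')-o(1)$, which disposes of all
bands beyond a sufficiently large $n_0$. For the remaining bands (\ref{kinks}) applies, and since
$\eta'<\eta$ is arbitrary,
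\begin{equation}
\Delta\ge\sum_{j=1}^nM(\re z_j)-o(1)\ge n\,M(\la-\eta)-o(1).\label{gap}
\end{equation}
The first inequality is asymptotically an equality when all $\im z_j\simeq\ep/2$. The least gap in
band 1 thus tends to $M(0)$. All higher bands have gaps of at least $2M(\la-\eta)\ge M(0)$ in the
limit, and the value $2M(\la-\eta)$ is attained by $r_1(u-\ii\ep/2)$.

We can now state the final results. Let $L\ge3$ and $0<|p|<1$, in regime 1 or 2, and order the
eigenvalues $\Lambda_1,\Lambda_2,\ldots$ of $T(3\la/2)$ by decreasing modulus. \emph{The first $G$ of
them, with $G$ given by (\ref{G}), equal $\kappa(3\la/2)^N(1+O(\e^{-cN}))$. The limit
$\xi^{-1}=\lim_{N\to\infty}\log|\Lambda_1/\Lambda_{G+1}|$ exists and is}
\begin{equation}
\xi^{-1}=M(0)=2\log\frac{\vartheta_4(\frac{5\pi}{12},|p|^{\pi/6\la})}
{\vartheta_4(\frac{\pi}{12},|p|^{\pi/6\la})},\label{xi1}
\end{equation}
\emph{except in regime 2 for $L=3$, and for $L=4$ with $p>0$, where}
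\begin{equation}
\xi^{-1}=2M(\la-\eta)=2\mu(\tfrac\la2-\eta)+2\mu(\tfrac{3\la}2-\eta).\label{xi2}
\end{equation}
This proves the two formulae of \cite{BS} and the conjecture made there for regime 2. It also shows
that one of two candidate excitations is always the leading one, as proposed in \cite{KS}, and
decides which one for each $L$ and each sign of $p$.

For the E$_8$ model the least gaps on the branches (\ref{rj}) are
\begin{equation}
\begin{aligned}
m_1&=2M(9\eta), & m_2&=2M(3\eta),\\
m_3&=M(0)+2M(8\eta), & m_4&=M(0)+2M(4\eta).
\end{aligned}\label{masses}
\end{equation}
By (\ref{gap}) the bands $n\ge4$ have $\Delta\ge2m_1-o(1)$. The allowed momenta become dense as
$N\to\infty$. Hence \emph{every sequence of eigenvalues with $\limsup\Delta<2m_1$ has a subsequence
tending to $1$ or to some $r_j(u-\ii\beta)$, and every $r_j(u-\ii\beta)$ with $j\le3$ and $\beta$ real is
a limit of eigenvalues}.

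As $p\to0$ we have $M(\alpha)=4\sqrt3\,q\cos(\pi\alpha/3\la)+O(q^3)$, so that
\begin{equation}
\frac{m_2}{m_1}\to2\cos\frac\pi5,\qquad\frac{m_3}{m_1}\to2\cos\frac\pi{30},\qquad
\frac{m_4}{m_1}\to4\cos\frac\pi5\cos\frac{7\pi}{30}>2.
\end{equation}
\emph{For small $|p|$ there are therefore exactly three branches below threshold, and their masses
tend to Zamolodchikov's ratios.} We have not proved the existence of the five branches above
threshold. Our statements concern the transfer matrix spectrum of the dilute model, and do not
establish universality with the nearest-neighbour Ising model.

Finally, (\ref{xi1}) and (\ref{xi2}) show that $\xi$ diverges as $|p|^{-\pi/6\la}$. The free energy per
site is now known to be $\log\kappa(3\la/2)$. Poisson summation of (\ref{kap}), as in \cite{WPSN,KS},
gives its leading singular part from the pole at $\tau_k=\ii\pi/6\la$:
\begin{equation}
f_s\sim4\sqrt3\;\frac{\sin(\chi-\frac\pi3)}{\sin\chi}\;|p|^{\pi/3\la},\qquad\chi=\frac{\pi^2}{6\la}.
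\end{equation}
Thus $f_s\,\xi^2\to\sin(\chi-\frac\pi3)/(4\sqrt3\sin\chi)$ when (\ref{xi1}) applies, and
$f_s\,\xi^2\to1/(16\sqrt3\sin\chi\,\sin(\chi-\frac\pi3))$ in the exceptional cases. For the lattice
E$_8$ Ising model $\chi=8\pi/15$, and the amplitude
\begin{equation}
\lim_{p\to0}f_s\,\xi^2=\frac1{16\sqrt3\,\sin\frac\pi5\,\cos\frac\pi{30}}=0.061\,728\ldots
\end{equation}
of \cite{FDM,BS} holds without any hypothesis on the spectrum.

\end{document}
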